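\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\def\R{\mathbb R}\def\Ai{\mathrm{Ai}}\def\i{\mathrm i}\def\e{\mathrm e}\def\d{\mathrm d}
\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cD{\mathcal D}\def\cT{\mathcal T}
\def\cH{\mathcal H}\def\cL{\mathcal L}\def\cE{\mathcal E}

\begin{document}
\title{The generating functional of the higher order Airy point processes:\\ arbitrary weights and connection formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
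\maketitle

\begin{abstract}
We extend the Tracy--Widom type formula of Cafasso and Tarricone from step weights to every measurable weight with values in $[0,1]$ whose generating functional is not identically zero. For weights of bounded variation that stay below $1$ and approach their limits rapidly, we also determine the behavior at $-\infty$ of the associated solution of the Painlev\'e II hierarchy and of the functional, constant factor included. This gives connection formulas for the vector-valued hierarchy in every order and every dimension.
\end{abstract}

\section{Introduction}

Fix an integer $n\ge1$, put $\psi(\lambda;y):=\frac{\lambda^{2n+1}}{2n+1}+\lambda y$, and consider
\[
\Ai_n(y):=\frac1{2\pi}\int_\R\e^{\i\psi(\lambda;y)}\d\lambda,\qquad K_n(x,y):=\int_0^\infty\Ai_n(x+s)\Ai_n(y+s)\,\d s .
\]
The determinantal process $\zeta_1>\zeta_2>\cdots$ with kernel $K_n$ is the higher order Airy point process \cite{CCG}. It arises at multicritical edges of trapped fermions \cite{LMS} and of random partitions \cite{BBW}. Its law is encoded in the functional
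\[
F_n(t;\sigma):=\mathbb E\Big[\prod_{j\ge1}\big(1-\sigma(\zeta_j-t)\big)\Big],\qquad t\in\R,\quad\sigma:\R\to[0,1]\ \text{measurable}.
\]
Cafasso and Tarricone \cite{CT} treated the step weights
\begin{equation}\label{step}
\sigma=\sum_{j=1}^k\alpha_j\mathbf 1_{(x_j,x_{j-1})},\qquad+\infty=x_0>x_1>\dots>x_k,\quad\alpha_j\in[0,1),\quad\alpha_{k+1}:=0.
\end{equation}
They expressed $F_n$ through a solution of a vector-valued Painlev\'e II hierarchy and described this solution at $+\infty$. The cases $n=1$ and $k=1$ are due to \cite{CD} and \cite{CCG}. An integro-differential analogue is proved in \cite{BCT} for differentiable increasing weights with exponentially decaying derivative. For $n=1$, nondecreasing piecewise smooth weights are covered by \cite{CCR}. We first remove all regularity assumptions on $\sigma$, and then follow the solution to $-\infty$.

Some notation is needed to write the hierarchy for a weight that has no derivative. For functions $v,v'$ of $(t,x)$, let
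\[
\langle v,v'\rangle:=-\int_\R\sigma(x)\,\partial_x(vv')\,\d x,\qquad\{v,v'\}:=v\otimes v'+v'\otimes v,\qquad[v,v']:=v\otimes v'-v'\otimes v,
\]
where $(v\otimes v')(x,y)=v(x)v'(y)$. The bracket $\langle v,v'\rangle$ equals $\int vv'\,\d\sigma$ whenever one can integrate by parts. We put $D:=\partial_t$ and $D^{-1}g:=-\int_t^\infty g$, the integral being improper and taken pointwise in the other variables.

\begin{definition}
Following \cite{BCT,CT}, we set
\begin{align*}
\cL^u_+v&:=\i Dv-\i\big\langle(D^{-1}\{u,v\})(x,\cdot),u\big\rangle-2\i\big(D^{-1}\langle u,v\rangle\big)u,\\
\cL^u_-v&:=\i Dv+\i\big\langle(D^{-1}[u,v])(x,\cdot),u\big\rangle .
\end{align*}
\end{definition}

\begin{theorem}\label{thm1}
Let $\sigma:\R\to[0,1]$ be measurable. Then $F_n(\cdot\,;\sigma)\equiv0$ unless
\begin{equation}\label{A}
\int_{-\infty}^0\sigma(x)|x|^{\frac1{2n}}\,\d x<\infty .
\end{equation}
If \eqref{A} holds, then for every $t\in\R$ the equation
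\begin{equation}\label{inteq}
u(t,x)=\Ai_n(t+x)+\int_\R K_n(t+x,t+y)\sigma(y)u(t,y)\,\d y
\end{equation}
has exactly one solution with $u(t,\cdot)\in L^2(\sigma\,\d x)$. It is real, of class $C^{2n}$ in $t$, and
\begin{gather}
F_n(t;\sigma)=\exp\Big(-\int_t^\infty\!\!\int_s^\infty\langle u,u\rangle(r)\,\d r\,\d s\Big),\label{TW}\\
(\cL^u_+\cL^u_-)^nu=-(t+x)u\qquad\text{on }\R^2,\label{PII}\\
u(t,x)=\Ai_n(t+x)+o\big(K_n(t+x,t+x)^{1/2}\big)\qquad\text{as }t\to+\infty,\text{ uniformly in }x.\label{plus}
\end{gather}
If $\int_{-\infty}^0\sigma|x|^{1+1/2n}\d x<\infty$, the exponent in \eqref{TW} equals $-\int_t^\infty(s-t)\langle u,u\rangle(s)\,\d s$.
\end{theorem}

For the behavior at $-\infty$ we assume that
\begin{equation}\label{B}
\sigma\text{ has bounded variation},\quad\sigma(-\infty)=0,\quad\sup\sigma<1,\quad\int|x|^N|\d\sigma(x)|<\infty\ \text{ for all }N.
\end{equation}
Thus $\sigma$ may have infinitely many jumps and a singular continuous part. Put $w:=1-\sigma$, and let $\beta:=\frac1{2\pi}\d\log w$. This is a finite signed measure, whose atoms we denote by $\beta_x:=\beta(\{x\})$. For $t<0$ define
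\[
\Lambda:=|t|^{\frac1{2n}},\qquad\theta_t(x):=\frac{2n}{2n+1}(|t|-x)_+^{1+\frac1{2n}},\qquad\ell_t(x):=\log\frac{4n|t|}{\max(|x|,1/(2\Lambda))}.
\]
Finally, let $A(x)>0$ be given by $A(x)^2=\frac{\log w(x+)-\log w(x-)}{w(x+)-w(x-)}$, read as $1/w(x+)$ if $\beta_x=0$.

\begin{theorem}\label{thm2}
Let $\sigma:\R\to[0,1]$ satisfy \eqref{B}. As $t\to-\infty$, for every fixed $x\in\R$,
\begin{equation}\label{uminus}
u(t,x)=\frac{A(x)}{\sqrt{\pi n}\,|t|^{\frac{2n-1}{4n}}}\Big[\cos\Big(\theta_t(x)-\frac\pi4+\int\ell_t(x-y)\,\d\beta(y)-\arg\Gamma(1+\i\beta_x)\Big)+o(1)\Big].
\end{equation}
Moreover, with $G$ the Barnes function,
\begin{equation}\label{Fminus}
\log F_n(t;\sigma)=2\int\theta_t\,\d\beta+\iint\ell_t(x-y)\,\d\beta(x)\d\beta(y)+2\sum_x\log|G(1+\i\beta_x)|+o(1).
\end{equation}
\end{theorem}

For the weight \eqref{step} we have $\langle v,v'\rangle=\sum_j(\alpha_j-\alpha_{j+1})v(x_j)v'(x_j)$. Hence \eqref{TW} and \eqref{PII} become the formula and the hierarchy of \cite[Theorem 1.2]{CT} for $u_j(t):=\sqrt{\alpha_j-\alpha_{j+1}}\,u(t,x_j)$. The two meanings of $D^{-1}$ agree, because differential polynomials in the $u_j$ without constant term vanish at $+\infty$. Theorem \ref{thm2} then reads as follows.

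\begin{corollary}\label{cor}
Let $n,k\ge1$ and $\vec\alpha\in[0,1)^k$, and put $\beta_j:=\frac1{2\pi}\log\frac{1-\alpha_j}{1-\alpha_{j+1}}$. As $t\to-\infty$,
\[
u_j(t)=\sqrt{-2\beta_j/n}\;|t|^{-\frac{2n-1}{4n}}\big[\cos\Theta_j(t)+o(1)\big],
\]
with the same branch of the square root as in the definition of $u_j$, where
\[
\Theta_j=\theta_t(x_j)-\frac\pi4+\beta_j\log\big(8n|t|^{1+\frac1{2n}}\big)+\sum_{i\ne j}\beta_i\log\frac{4n|t|}{|x_i-x_j|}-\arg\Gamma(1+\i\beta_j).
\]
In addition,
\[
F_n(t;\sigma)\sim\prod_{j=1}^k|G(1+\i\beta_j)|^2\big(8n|t|^{1+\frac1{2n}}\big)^{\beta_j^2}\e^{2\beta_j\theta_t(x_j)}\prod_{i<j}\Big(\frac{4n|t|}{x_i-x_j}\Big)^{2\beta_i\beta_j}.
\]
\end{corollary}

\begin{remark}
Theorem \ref{thm1} allows $\alpha_j=1$. It also covers the gap probability of any Borel set that contains finitely many points on average. It confirms, for the formula and the equation, the expectation of \cite[Section 1.3]{BCT} that exponential decay of $\sigma'$ is unnecessary. For $n=1$, \eqref{plus} gives $u\sim\Ai(t+x)$. For $n\ge2$ the function $\Ai_n$ has arbitrarily large zeros, which is why we state the error in additive form.
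\end{remark}

\begin{remark}
For $k=1$, the formula for $u_1$ is due to Huang and Zhang \cite{HZ}, and the one for $F_n$ to Xia, Hao, Xu, Zhang and Zhao \cite{XHXZZ}. We use the latter in proving \eqref{Fminus}, whereas our proof of \eqref{uminus} is independent of both. For $n=1$, Charlier and Claeys \cite{ChC} obtained the asymptotics of $F_1$ when the distances between the jumps are proportional to $|t|$, and Sinitsyn \cite{Sin} derived connection formulas for a coupled Painlev\'e II system by WKB arguments. We know of no earlier asymptotics at $-\infty$ for the solutions of \cite{CT} with $n,k\ge2$. Theorem \ref{thm2} also applies to the thinned Fermi weights $\alpha/(1+\e^{-x})$, $\alpha<1$. We do not treat the behavior at $-\infty$ when $\sup\sigma=1$, and we do not claim that \eqref{PII} and \eqref{plus} alone determine $u$.
\end{remark}

Section \ref{s2} solves \eqref{inteq} in a scale of weighted spaces. Section \ref{s3} derives the hierarchy and completes the proof of Theorem \ref{thm1}. Formulas \eqref{uminus} and \eqref{Fminus} are proved in Sections \ref{s4} and \ref{s5}.

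\section{$F_n(t;\sigma)$ and the associated integral equation}\label{s2}

Write $\phi:=\Ai_n$. This function is entire and satisfies $\phi^{(2n)}=(-1)^{n+1}y\phi$. Moving the contour to a line $\Im\lambda=c>0$ shows that it decays faster than any exponential as $\Re y\to+\infty$, uniformly in horizontal strips. Stationary phase gives, as $\lambda\to+\infty$,
\begin{equation}\label{sp}
\phi^{(a)}(-\lambda^{2n})=\frac{\lambda^{a+\frac12-n}}{\sqrt{\pi n}}\Big[\cos\Big(\vartheta(\lambda)-\frac{a\pi}2\Big)+O(\lambda^{-2n-1})\Big],\qquad\vartheta(\lambda):=\frac{2n\lambda^{2n+1}}{2n+1}-\frac\pi4 .
\end{equation}
With $y_\pm:=\max(\pm y,0)$ and $\rho(y):=(1+y_-)^{1/2n}$, we therefore have
\begin{equation}\label{bound}
|\phi^{(a)}(y)|\le C_a\,\rho(y)^{a+\frac12-n}\e^{-y_+},\qquad y\in\R .
\end{equation}
Put $\phi_a(x):=\phi^{(a)}(t+x)$ and $K_t(x,y):=K_n(t+x,t+y)$. By Plancherel's theorem, $\gamma\mapsto\int\gamma(s)\phi(\cdot+s)\d s$ is unitary on $L^2(\R)$. So $K_t$ is the orthogonal projection onto the image of $L^2(t,\infty)$, and this image consists of entire functions. We have
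\begin{equation}\label{CD}
\partial_tK_t=(\partial_x+\partial_y)K_t=-\phi_0\otimes\phi_0,\qquad(x-y)K_t(x,y)=(-1)^n\!\!\sum_{a+b=2n-1}\!\!(-1)^b\phi_a(x)\phi_b(y).
\end{equation}
The last identity follows by computing $(\partial_x^{2n}-\partial_y^{2n})K_t$ once from the first identity and once from the equation for $\phi$.

By \eqref{sp}, $K_n(y,y)\asymp|y|^{1/2n}$ as $y\to-\infty$. So \eqref{A} holds exactly when $\sqrt\sigma K_t\sqrt\sigma$ is of trace class, and in that case $F_n=\det(1-\sqrt\sigma K_t\sqrt\sigma)$. If \eqref{A} fails, we truncate $\sigma$ on the left and use $\det(1-M)\le\e^{-\tr M}$ for $0\le M\le1$ to get $F_n\equiv0$. From now on we assume \eqref{A}. Let
\[
\cH_j:=L^2\big(\sigma(x)\rho(t+x)^{2j}\d x\big),\qquad\tau(t):=\int\sigma(x)\rho(t+x)\e^{-(t+x)_+}\d x .
\]
As a topological space, $\cH_j$ does not depend on $t$. Dominated convergence gives $\tau(t)\to0$ as $t\to+\infty$, and \eqref{bound} gives $\|\phi_a\|^2_{\cH_{n-a}}\le C_a\tau$.

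\begin{lemma}\label{lem:HS}
For $i\in\{0,1\}$ and $|j|\le n$,
\begin{equation}\label{row}
\int|\partial_x^iK_t(x,y)|^2\sigma(y)\rho(t+y)^{-2j}\d y\le C(1+\tau)\rho(t+x)^{1+2i-2j}\e^{-(t+x)_+}.
\end{equation}
Hence $(\partial_x^iK_t)\sigma:\cH_j\to\cH_{j-i}$ is Hilbert--Schmidt, with squared norm at most $C\tau(1+\tau)$. The operator $1-K_t\sigma$ is invertible on $\cH_j$, and $F_n(t;\sigma)>0$.
\end{lemma}

\begin{proof}
After translating $\sigma$ we may take $t=0$. Let $\bar\rho$ and $\underline\rho$ be the larger and the smaller of $\rho(x),\rho(y)$. The region $\bar\rho\le2\underline\rho$ contributes to \eqref{row} at most
\[
C\rho(x)^{-2j}\int|\partial_x^iK_n(x,y)|^2\d y=C\rho(x)^{-2j}\int_x^\infty(\phi^{(i)})^2\le C\rho(x)^{1+2i-2j}\e^{-x_+}.
\]
Elsewhere $|x-y|\ge\frac34\bar\rho^{\,2n}$, so \eqref{bound} and \eqref{CD} give $|\partial_x^iK_n|\le C\rho(x)^i\bar\rho^{\,-n-1/2}\underline\rho^{1/2-n}\e^{-x_+-y_+}$. Since $|j|\le n$, it follows that
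\[
|\partial_x^iK_n|^2\rho(y)^{-2j}\le C\rho(x)^{2i-2j}\e^{-x_+-y_+}.
\]
This proves \eqref{row}. Integrating \eqref{row} against $\sigma\rho^{2j-2i}$ gives the Hilbert--Schmidt bound.

Suppose that $q=K_t\sigma q$ in $\cH_0$. Then $v:=K_t\sigma q\in L^2(\R)$ is entire and $K_t(1-\sigma)v=0$, so $\int(1-\sigma)|v|^2=0$. By \eqref{A} the set $\{\sigma<1\}$ has positive measure, and therefore $v=0$. This gives $F_n>0$. By the Fredholm alternative it also gives invertibility on $\cH_j\subset\cH_0$ for $j\ge0$. The case $j<0$ follows by duality, since $K_t\sigma$ is symmetric for the pairing $(p,q)_\sigma:=\int\sigma pq$.
\end{proof}

For $0\le a\le2n$ define $q_a:=(1-K_t\sigma)^{-1}\phi_a\in\cH_{n-a}$, and extend it to all $x\in\R$ by $q_a=\phi_a+K_t\sigma q_a$. Then $u:=q_0$ is the solution of \eqref{inteq}, and $\partial_xq_a\in\cH_{n-a-1}$. For $a+b\le2n$ put $c_{ab}:=(\phi_a,q_b)_\sigma=c_{ba}$. As $t\to+\infty$ the inverses in Lemma \ref{lem:HS} stay bounded, so
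\begin{equation}\label{decay}
c_{ab}=O(\tau),\qquad q_a(t,x)\to0\ \text{ for each }x,\qquad|u-\phi_0|\le K_t(x,x)^{1/2}\|\sigma u\|_2\le C\tau^{1/2}K_t(x,x)^{1/2}.
\end{equation}
The last bound is \eqref{plus}.

\section{The hierarchy and the logarithmic derivative of $F_n(t;\sigma)$}\label{s3}

The quantities $q_a,c_{ab}$ are those of the method of Tracy and Widom \cite{TW}, which was adapted to smooth weights in \cite{ACQ,Kra}. We arrange the computation so that it works for all $n$ at once and never differentiates $\sigma$. A dot stands for $\partial_t$.

\begin{lemma}\label{lem:der}
For $a+b\le2n-1$,
\[
\dot q_a=q_{a+1}-c_{a0}u,\qquad\dot c_{ab}=c_{a+1,b}+c_{a,b+1}-c_{a0}c_{b0}=-\langle q_a,q_b\rangle .
\]
\end{lemma}

\begin{proof}
By dominated convergence, $t\mapsto\phi_a$ is continuous in $\cH_{n-a}$ and $C^1$ in $\cH_{n-a-1}$. By \eqref{CD}, $t\mapsto K_t\sigma$ is $C^1$ in trace norm on each $\cH_j$ with $|j|\le n$. The derivative of $(1-K_t\sigma)^{-1}$ is thus $-u\,(u,\cdot)_\sigma$. This gives the formula for $\dot q_a$ in $\cH_{n-a-1}$, then pointwise by \eqref{row}, and also the first formula for $\dot c_{ab}$. Next, $\partial_xq_a=\phi_{a+1}+(\partial_xK_t)\sigma q_a$ yields
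\[
-\langle q_a,q_b\rangle=c_{a+1,b}+c_{a,b+1}+\iint\big((\partial_x+\partial_y)K_t\big)(x,y)\,(\sigma q_b)(x)\,(\sigma q_a)(y)\,\d x\,\d y .
\]
All these integrals converge absolutely by Lemma \ref{lem:HS}, and the last one is $-c_{a0}c_{b0}$ by \eqref{CD}.
\end{proof}

In particular $u$ is $C^{2n}$ in $t$. For $0\le m\le2n$, with all sums taken over $a+b=m-1$, define
\begin{gather*}
v_m:=q_m-\sum(-1)^bc_{b0}q_a,\qquad R_m:=-\sum(-1)^bq_a\otimes q_b,\\
T_m:=\big(1-(-1)^m\big)c_{m0}-\sum(-1)^bc_{a0}c_{b0}.
\end{gather*}

\begin{proposition}\label{prop:rec}
For $m\le2n-1$ we have $\cL^u_-v_m=\i v_{m+1}$ if $m$ is even, and $\cL^u_+v_m=\i v_{m+1}$ if $m$ is odd. Moreover $v_{2n}=(-1)^{n+1}(t+x)u$.
\end{proposition}

\begin{proof}
Differentiate $R_m$ using Lemma \ref{lem:der}. The terms containing $q_{a+1}$ or $q_{b+1}$ telescope, and what remains is
\[
\dot R_m=-v_m\otimes u+(-1)^mu\otimes v_m .
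\]
If $m$ is even, exchanging $a$ and $b$ shows that $T_m=0$. If $m$ is odd, then
\[
\dot T_m=2\dot c_{m0}-2\sum(-1)^bc_{b0}\dot c_{a0}=-2\langle u,v_m\rangle .
\]
By \eqref{decay}, $R_m$ and $T_m$ vanish at $t=+\infty$. So $R_m=D^{-1}[u,v_m]$ for $m$ even, while $R_m=-D^{-1}\{u,v_m\}$ and $T_m=-2D^{-1}\langle u,v_m\rangle$ for $m$ odd. In both cases the first claim reduces to
\[
\dot v_m+\langle R_m(x,\cdot),u\rangle+T_mu=v_{m+1}.
\]
Now $\langle R_m(x,\cdot),u\rangle=\sum(-1)^b\dot c_{b0}q_a$, which cancels the terms of $\dot v_m$ containing $\dot c_{b0}$. Hence
\[
\dot v_m+\langle R_m(x,\cdot),u\rangle=q_{m+1}-c_{m0}u-\sum(-1)^bc_{b0}\,(q_{a+1}-c_{a0}u)=v_{m+1}-T_mu,
\]
as required. Finally, the equation for $\phi$ and \eqref{CD} give
\[
(-1)^{n+1}(1-K_t\sigma)v_{2n}=(t+x)\phi_0+\int(x-y)K_t(x,y)\sigma(y)u(t,y)\,\d y=(1-K_t\sigma)\big[(t+x)u\big].
\]
Both $v_{2n}$ and $(t+x)u$ belong to $\cH_{-n}$; for the latter, note that $u$ decays exponentially as $x\to+\infty$ by \eqref{row}. Lemma \ref{lem:HS} gives the last claim in $\cH_{-n}$, and the displayed equation then gives it at every $x$.
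\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $v_0=u$, Proposition \ref{prop:rec} gives $(\cL^u_+\cL^u_-)^nu=(-1)^nv_{2n}=-(t+x)u$. By \eqref{CD} and Lemma \ref{lem:der},
\[
\partial_t\log F_n=c_{00},\qquad\partial_t^2\log F_n=-\langle u,u\rangle .
\]
Both $\log F_n$ and $c_{00}$ are $O(\tau)$ at $+\infty$, and \eqref{TW} follows. Under the additional moment condition we have $t\tau(t)\to0$, as one sees by splitting the integral at $x=-t/2$. An integration by parts then gives the last statement.
\end{proof}

\section{The behavior of $u$ at $-\infty$}\label{s4}

We now assume \eqref{B} and let $t=-\Lambda^{2n}\to-\infty$. The notation $O(\Lambda^{-\infty})$ means $O(\Lambda^{-N})$ for every $N$. As in the theory of orthogonal polynomials \cite{Ger}, we first compare $u$ in $L^2$ with an expression built from a Szeg\H o function. We then magnify a neighborhood of the point $x$.

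Put $L:=\Lambda^{1/20}$. Let $w^\sharp$ be equal to $w$ on $[-L,L]$, to $1$ on the left of this interval, and to $w(+\infty)$ on its right. Let $\beta^\sharp:=\frac1{2\pi}\d\log w^\sharp$. By \eqref{B},
\begin{equation}\label{trunc}
\|w-w^\sharp\|_\infty+\int(1+|x|)|w-w^\sharp|\,\d x+\int(1+x^2)\,|\d(\beta-\beta^\sharp)|=O(\Lambda^{-\infty}).
\end{equation}
We work in the variable $y=t+x$, and write $U(y):=u(t,x)$, $W(y):=w(x)$, $W^\sharp(y):=w^\sharp(x)$. Let $P$ be the projection with kernel $K_n$, and $Q:=1-P$. Equation \eqref{inteq} gives
\begin{equation}\label{char}
U-\phi\in\Ran P,\qquad WU-\phi\in\Ran Q .
\end{equation}
Define
\[
\cU h(y):=\frac1{2\pi}\int\e^{\i\psi(\lambda;y)}h(\lambda)\,\d\lambda,\qquad\cV h(-\lambda^{2n}):=\frac{\e^{-\i\vartheta(\lambda)}h(\lambda)+\e^{\i\vartheta(\lambda)}h(-\lambda)}{\sqrt{4\pi n\lambda^{2n-1}}}\quad(\lambda>0),
\]
with $\cV h(y):=0$ for $y\ge0$. Both operators are bounded on $L^2$, and $\cU$ acts on tempered distributions. We have $\cU1=\phi$, and $\cU$ maps the Hardy spaces $H^2_+$ and $H^2_-$ of the upper and lower half-planes onto $\Ran P$ and $\Ran Q$. Furthermore
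\begin{equation}\label{mult}
y\,\cU h=\cU(\i h'-\lambda^{2n}h),\qquad y\,\cV h=\cV(-\lambda^{2n}h).
\end{equation}
Let $\eta(\lambda)=\eta_0(\lambda/\Lambda)$, where $\eta_0$ is smooth and even, equals $1$ on $[\frac34,\frac54]$, and is supported in $\frac12\le|\lambda|\le\frac32$. Set
\[
\cD h:=(\cV-\cU)(\eta h),\qquad\cT h:=\cU h+\cD h=\cV(\eta h)+\cU((1-\eta)h).
\]
Call $h$ a \emph{symbol of size $M$} on a set if $|h^{(j)}(\lambda)|\le C_jM(\Lambda+|\lambda|)^{-j}$ there for all $j$. We use two standard estimates.
\begin{itemize}
\item[(S1)] If $h$ is a symbol of size $M$ on $\supp\eta$, then $\|\cD h\|_2\le CM\Lambda^{-2n-1/2}$. Indeed, $\cV(\eta h)$ is the leading term of the stationary phase expansion of $\cU(\eta h)$, with large parameter $\Lambda^{2n+1}$. The remainder is $O\big(M\Lambda^{1/2-n}\Lambda^{-2n-1}(1+|y|/\Lambda^{2n})^{-1}\big)$.
\item[(S2)] If $h$ is a symbol of size $1$ on $\R$ and $|\lambda^{2n}+y|\ge c(\Lambda^{2n}+\lambda^{2n}+|y|)$ on $\supp h$, then $\cU h(y)=O((\Lambda+|y|)^{-\infty})$. This follows by repeated integration by parts.
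\end{itemize}

\begin{lemma}\label{lem:cauchy}
There is $r=r(n)\in(0,\frac18]$ with the following property. Let $z=\xi-\i\delta$ with $||\xi|-\Lambda|\le r\Lambda$ and $0<\delta\le r\Lambda$. Then
\[
\Big\|Q\cD\frac1{\lambda-z}\Big\|_2+\Big\|P\cD\frac1{\lambda-\bar z}\Big\|_2\le C\min\big(\delta^{-1/2},\Lambda^{-2n}\delta^{-3/2}\big).
\]
\end{lemma}

\begin{proof}
The bound $C\delta^{-1/2}$ holds because $\cD$ is bounded. For the other bound, put $p(\lambda):=(\lambda^{2n}-z^{2n})/(\lambda-z)$, a symbol of size $\Lambda^{2n-1}$ on $\supp\eta$. By \eqref{mult} and (S1),
\begin{equation}\label{e1}
(y+z^{2n})\,\cT\frac1{\lambda-z}=-\cU p-\cD p+\i\,\cU\Big(\frac{1-\eta}{\lambda-z}\Big)'=-\cU p+O_{L^2}(\Lambda^{-3/2}).
\end{equation}
We construct an element of $\Ran P$ that satisfies nearly the same equation. For $0\le s\le r\Lambda^{2n}$ put $z(s):=z(1-sz^{-2n})^{1/2n}$. The imaginary part of $z(s)^{2n}=z^{2n}-s$ is constant. So, for $r$ small, $-\Im z(s)\asymp\delta$ and $|\Im z^{2n}|\asymp\Lambda^{2n-1}\delta$. Let
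\[
\gamma_0(s):=\chi_0(s/\Lambda^{2n})\exp\Big(-\i\int_0^sz(s')\,\d s'\Big),
\]
where $\chi_0$ is smooth, equals $1$ near $0$, and vanishes beyond $r$. A derivative falling on $z(s)$ or on the cutoff produces a factor $O(\Lambda^{-2n})$ instead of $O(\Lambda)$. Hence
\[
(\i\partial_s)^a\gamma_0=z(s)^a\gamma_0+O(\Lambda^{a-2n-1}\e^{-c\delta s}).
\]
Add to $\gamma_0$ a term $\Lambda^{-2n-1}\chi_0(\Lambda s)\pi_0(\Lambda s)$, where $\pi_0$ is a polynomial of degree less than $2n$ with bounded coefficients. We can choose $\pi_0$ so that the sum $\gamma$ satisfies $(\i\partial_s)^a\gamma(0)=z^a$ for all $a<2n$. Then
\[
\big\|\big((\i\partial_s)^{2n}+s-z^{2n}\big)\gamma\big\|_{L^2(0,\infty)}\le C\Lambda^{-1}\delta^{-1/2}.
\]
Put $J(y):=-\i\int_0^\infty\gamma(s)\phi(y+s)\,\d s\in\Ran P$. Use $(y+s)\phi(y+s)=-(-\i\partial_s)^{2n}\phi(y+s)$ and integrate by parts $2n$ times. The boundary terms add up to $-\cU p$, so
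\begin{equation}\label{e2}
(y+z^{2n})J=-\cU p+O_{L^2}(\Lambda^{-1}\delta^{-1/2}).
\end{equation}
Subtract \eqref{e2} from \eqref{e1} and use $|y+z^{2n}|\ge c\Lambda^{2n-1}\delta$. We obtain $\|\cT\frac1{\lambda-z}-J\|_2\le C\Lambda^{-2n}\delta^{-3/2}$. This bounds the first term, since $J$ and $\cU\frac1{\lambda-z}$ lie in $\Ran P$. For the second term, repeat the construction with $\bar z$ on the half-line $s<0$, taking $J:=\i\int_{-\infty}^0\gamma(s)\phi(y+s)\,\d s\in\Ran Q$.
\end{proof}

Let $g(\lambda):=\log W^\sharp(-\lambda^{2n})$. This function is even, has compact support and uniformly bounded variation, and $\d g$ is supported within distance $o(1)$ of $\pm\Lambda$. Define the Szeg\H o function
\[
m(z):=\exp\Big(-\frac1{2\pi\i}\int\frac{g(\nu)}{\nu-z}\,\d\nu\Big),\qquad z\notin\R .
\]
It is uniformly bounded, because $|\log|m||$ is half the modulus of the Poisson integral of $g$. Its boundary values satisfy $m_-=\e^gm_+$ and $m_\pm-1\in H^2_\pm$, with $\|m_\pm-1\|_2=O(\Lambda^{1/2})$. From $(\log m)'=-\frac1{2\pi\i}\int\frac{\d g(\nu)}{\nu-z}$ we get
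\begin{equation}\label{mder}
|m^{(j)}(z)|\le C_j\int\frac{|\d g(\nu)|}{|\nu-z|^j}\quad(j\ge1),\qquad\int|m''(\xi+\i\delta)|\,\d\xi\le\frac C{|\delta|}.
\end{equation}

\begin{proposition}\label{prop:L2}
We have $\|U-\cV m_+\|_{L^2(|y-t|\le L)}=O(\Lambda^{-n})$ and $\|U-\phi\|_2+\|WU-\phi\|_2=O(\Lambda^{1/2})$.
\end{proposition}

\begin{proof}
Taylor's formula in the vertical direction and Cauchy's formula give
\begin{gather*}
m_+(\lambda)=m(\lambda+2\i r\Lambda)-2\i r\Lambda\,m'(\lambda+2\i r\Lambda)-4\int_0^{r\Lambda}\delta\,m''(\lambda+2\i\delta)\,\d\delta,\\
m''(\lambda+2\i\delta)=-\frac1{2\pi\i}\int\frac{m''(\xi+\i\delta)}{\lambda-(\xi-\i\delta)}\,\d\xi .
\end{gather*}
Insert a smooth cutoff $\chi_1(\xi/\Lambda)$ that equals $1$ within $r\Lambda/2$ of $\pm\Lambda$ and vanishes at distance $r\Lambda$ from these points. By \eqref{mder}, the $j$-th derivative of $(1-\chi_1)m''(\cdot+\i\delta)$ is $O((\Lambda+|\xi|)^{-2-j})$. So its Cauchy transform is a symbol of size $\Lambda^{-2}$ on $\supp\eta$, uniformly in $\delta$. Therefore
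\[
m_+=m^{\rm reg}+\frac2{\pi\i}\int_0^{r\Lambda}\!\!\int\frac{\delta\,\chi_1(\xi/\Lambda)\,m''(\xi+\i\delta)}{\lambda-(\xi-\i\delta)}\,\d\xi\,\d\delta,
\]
where $m^{\rm reg}$ is a symbol of size $1$ on $\supp\eta$ and the integral converges absolutely in $L^2$. Now (S1), Lemma \ref{lem:cauchy} and \eqref{mder} give
\[
\|Q\cD m_+\|_2\le C\Lambda^{-2n-1/2}+C\int_0^\infty\min\big(\delta^{-1/2},\Lambda^{-2n}\delta^{-3/2}\big)\d\delta=O(\Lambda^{-n}).
\]
The same argument in the lower half-plane gives $\|P\cD m_-\|_2=O(\Lambda^{-n})$.

Next write $(1-\eta)m_+=h_1+h_2$, with $h_1$ supported in $|\lambda|\le\frac34\Lambda$ and $h_2$ in $|\lambda|\ge\frac54\Lambda$. Both are symbols of size $1$ by \eqref{mder}. Since $W^\sharp\cV(\eta m_+)=\cV(\eta m_-)$,
\[
W^\sharp\cT m_+-\cT m_-=\big(W^\sharp-w(+\infty)\big)\,\cU h_1+(W^\sharp-1)\,\cU h_2 .
\]
The first term is supported in $y\le t+L$ and the second in $y\ge t-L$. By (S2), both are $O(\Lambda^{-\infty})$ in $L^2$. Since $\phi$ is bounded and $\|\cT m_\pm-\phi\|_2=O(\Lambda^{1/2})$, \eqref{trunc} allows us to replace $W^\sharp$ by $W$ on the left.

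Put $\Delta:=U-\cT m_+\in L^2$. By \eqref{char}, $Q\Delta=-Q\cD m_+$ and $PW\Delta=-P\cD m_-+O_{L^2}(\Lambda^{-\infty})$. Hence
\[
(\inf w)\|\Delta\|_2^2\le(W\Delta,\Delta)=(PW\Delta,\Delta)+(W\Delta,Q\Delta)\le C\Lambda^{-n}\|\Delta\|_2 .
\]
Thus $\|\Delta\|_2=O(\Lambda^{-n})$. Both claims follow, because $\cT m_+=\cV m_++O(\Lambda^{-\infty})$ on $|y-t|\le L$ by (S2).
\end{proof}

The limit near a point is described by Kummer's function, as is familiar for orthogonal polynomials whose weight has a jump \cite{IK}. Below, the \emph{spectrum} of a function is the support of its Fourier transform $\hat E(k)=\int\e^{-\i k\xi}E(\xi)\,\d\xi$.

\begin{lemma}\label{lem:model}
Let $\bar w>0$ and $b,\Theta\in\R$, and put $w_*(\xi):=\bar w\,\e^{\pi b\,\mathrm{sgn}\,\xi}$. There is exactly one function $U_*$ such that $U_*$ has spectrum in $[-1,1]$, the spectrum of $w_*U_*$ avoids $(-1,1)$, and
\[
U_*-w_*^{-1/2}\cos\big(\Theta-\xi-b\log|2\xi|\big)\in L^2(\R).
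\]
It satisfies $U_*(0)=\bar w^{-1/2}|\Gamma(1+\i b)|\cos\big(\Theta-\arg\Gamma(1+\i b)\big)$.
\end{lemma}

\begin{proof}
The difference $v$ of two solutions lies in $L^2$, and $\int w_*|v|^2=0$ by Plancherel's theorem. This proves uniqueness. For existence, put
\[
E(\xi):=\bar w^{-1/2}\Gamma(1+\i b)\,\e^{-\i\xi}\,{}_1F_1(1+\i b;1;2\i\xi),\qquad E_0(\xi):=w_*^{-1/2}\e^{\i\xi}|2\xi|^{\i b}=\bar w^{-1/2}\e^{\i\xi}(2\i\xi)^{\i b}.
\]
By \cite[13.7.2]{DLMF}, $E$ has exponential type $1$ and $E-E_0=O(1/|\xi|)$ on $\R$. So $E$ has spectrum in $[-1,1]$ and $E-E_0\in L^2$. The function $w_*E_0=\bar w^{1/2}\e^{\i\xi}(-2\i\xi)^{\i b}$ is $\e^{\i\xi}$ times a bounded analytic function in the upper half-plane, so its spectrum lies in $[1,\infty)$. Hence $\widehat{w_*E}$ is square integrable on $(-1,1)$.

Kummer's equation reads $(\xi E')'+(\xi+2b-\i)E=0$. The function $w_*E$ satisfies the same equation as a distribution, because the factor $\xi$ annihilates the Dirac masses at $0$. Its Fourier transform therefore solves $(1-k^2)Y'=(1+k+2\i b)Y$, and on $(-1,1)$ it is a multiple of $(1-k)^{-1-\i b}(1+k)^{\i b}$. This function is not square integrable, so the multiple is zero. Thus $U_*=\Re(\e^{-\i\Theta}E)$ has all the required properties.
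\end{proof}

\begin{proof}[Proof of \eqref{uminus}]
Fix $x$, and put $\Theta_t:=\theta_t(x)-\frac\pi4+\int\ell_t(x-y)\,\d\beta(y)$. It suffices to argue along an arbitrary sequence on which $\Theta_t\to\Theta$ modulo $2\pi$, and we may pass to further subsequences. With $x':=x+\xi/\Lambda$, let
\[
U_\Lambda(\xi):=\sqrt{\pi n}\,\Lambda^{n-\frac12}\,U(t+x'),\qquad V_\Lambda(\xi):=\sqrt{\pi n}\,\Lambda^{n-\frac12}\,(\cV m_+)(t+x').
\]
By Proposition \ref{prop:L2}, $U_\Lambda-V_\Lambda$ is bounded in $L^2(|\xi|\le\Lambda)$. Put $\nu(x):=(|t|-x)^{1/2n}$. Since $g(\lambda)=2\pi\int\mathbf 1_{|\lambda|<\nu(y)}\,\d\beta^\sharp(y)$, the Plemelj formula gives, for almost every $|\xi|\le\Lambda$,
\[
V_\Lambda(\xi)=\frac{1+o(1)}{\sqrt{w(x')}}\cos\Big(\theta_t(x')-\frac\pi4+\int\log\Big|\frac{\nu(y)+\nu(x')}{\nu(y)-\nu(x')}\Big|\,\d\beta^\sharp(y)\Big).
\]
For bounded $\xi$ we have $\theta_t(x')=\theta_t(x)-\xi+o(1)$. Uniformly in $|y|\le L$, the logarithm equals
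\[
\log\frac{4n|t|}{|x'-y|}+o(1)=\ell_t(x-y)+\log\frac{\max(|a|,1/2)}{|a+\xi|}+o(1),\qquad a:=\Lambda(x-y).
\]
As an element of $L^1_{\rm loc}(\d\xi)$, the last logarithm is bounded uniformly in $a$. It equals $-\log|2\xi|$ for $a=0$ and tends to $0$ as $|a|\to\infty$. By \eqref{trunc} and dominated convergence,
\[
V_\Lambda\to w_*^{-1/2}\cos\big(\Theta-\xi-\beta_x\log|2\xi|\big)\quad\text{boundedly and locally in measure},
\]
where $w_*(\xi):=w(x\pm)$ for $\pm\xi>0$. This is the weight of Lemma \ref{lem:model} with $b=\beta_x$ and $\bar w^2=w(x+)w(x-)$.

Along a subsequence, $U_\Lambda$ therefore converges weakly in $L^2_{\rm loc}$ to a function $U_*$ that differs from this limit by an element of $L^2(\R)$. On $|\xi|>\Lambda$, the norm of $U_\Lambda$ in $L^2+L^\infty$ is at most a power of $\Lambda$. Consequently $U_\Lambda\to U_*$ and $w(x')U_\Lambda\to w_*U_*$ as tempered distributions.

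It remains to locate the spectra. By \eqref{char} and Proposition \ref{prop:L2},
\[
U=\phi+\int_0^\infty\gamma_+(s)\phi(\cdot+s)\,\d s,\qquad WU=\phi+\int_{-\infty}^0\gamma_-(s)\phi(\cdot+s)\,\d s,\qquad\|\gamma_\pm\|_2=O(\Lambda^{1/2}).
\]
The Fourier multiplier $h(\lambda)=h_0(\lambda/\Lambda)$ sends $\phi(\cdot+s)$ to $\cU h(\cdot+s)$. So (S2) gives, for bounded $\xi$,
\begin{itemize}
\item $h_0(-\i\partial_\xi)U_\Lambda=O(\Lambda^{-\infty})$, if $h_0$ is smooth, vanishes near $[-1,1]$, and is constant near infinity;
\item $h_0(-\i\partial_\xi)\big[w(x')U_\Lambda\big]=O(\Lambda^{-\infty})$, if $h_0\in C_c^\infty(-1,1)$.
\end{itemize}
Hence $U_*$ is the function of Lemma \ref{lem:model}. Apply the first estimate with $1-h_0\in C_c^\infty$. It shows that $U_\Lambda(0)$ is, up to $o(1)$, the pairing of $U_\Lambda$ with a fixed Schwartz function, and so $U_\Lambda(0)\to U_*(0)$. Finally, $|\Gamma(1+\i b)|^2=\pi b/\sinh\pi b$ gives $\bar w^{-1/2}|\Gamma(1+\i\beta_x)|=A(x)$.
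\end{proof}

\section{The behavior of $F_n(t;\sigma)$ at $-\infty$}\label{s5}

Let $K$ be either $K_t$ or the sine projection $S(x,y):=\frac{\sin\Lambda(x-y)}{\pi(x-y)}$. For real bounded $f$ with $\int|f(x)|K(x,x)\,\d x<\infty$, put $Z_K(f):=\log\det(1+K(\e^f-1)K)$. Thus $\log F_n=Z_{K_t}(\log w)$. We use three known results.

\begin{itemize}
\item[(K1)] \cite[Theorem 2.3]{XHXZZ} For $b\le0$, as $t\to-\infty$,
\[
Z_{K_t}(2\pi b\mathbf 1_{(0,\infty)})=2b\,\theta_t(0)+b^2\ell_t(0)+2\log|G(1+\i b)|+o(1).
\]
\item[(K2)] \cite{BW} For $b\le0$, as $\Lambda\to\infty$,
\[
Z_S(2\pi b\mathbf 1_{[0,1]})=2b\Lambda+2b^2\log(2\Lambda)+4\log|G(1+\i b)|+o(1).
\]
\item[(K3)] The continuous Borodin--Okounkov identity \cite{BC}. Let $\Lambda=1$, let $f\in C_c^\infty(\R)$ be real with Hilbert transform $\tilde f$, and put $B:=\e^{-\i\tilde f}$. Then
\[
Z_S(f)=\frac1\pi\int f+\frac1{4\pi^2}\int_0^\infty k|\hat f(k)|^2\d k+\log\det\big(1-H[B']H[B']^*\big),
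\]
where $H[p]$ acts on $L^2(0,\infty)$ with kernel $\frac{\hat p(2+k+k')}{2\pi(2+k+k')}$.
\end{itemize}

The next lemma is a localization principle in the spirit of \cite{Bas}. We will apply it with a logarithmic cutoff, as in the rigidity argument of \cite{GP}.

\begin{lemma}\label{lem:loc}
Let $f,f_1,h_1,h_2$ be functions as above, bounded by $M$. Then, with $C=C(M)$,
\begin{equation}\label{lip}
|Z_K(f)-Z_K(f_1)|\le C\int|f-f_1|(x)\,K(x,x)\,\d x .
\end{equation}
If $\omega$ is real, continuous, compactly supported, equal to $1$ on $\supp h_1$ and to $0$ on $\supp h_2$, then
\begin{equation}\label{loc}
|Z_K(f+h_1+h_2)-Z_K(f+h_1)-Z_K(f+h_2)+Z_K(f)|\le C\tr(\omega^2K-\omega K\omega K).
\end{equation}
\end{lemma}

\begin{proof}
Let $K^f:=\e^{f/2}K(K\e^fK)^{-1}K\e^{f/2}$, with the inverse taken on $\Ran K$. This is the orthogonal projection onto $\e^{f/2}\Ran K$. The derivative of $Z_K$ at $f$ in the direction $h$ is $\tr(hK^f)$. Since $K^f(x,x)\le CK(x,x)$, we get \eqref{lip}. As $h_1h_2=0$, the mixed second derivative in the directions $h_1,h_2$ is $-\iint h_1(x)h_2(y)K^f(x,y)^2$. Its modulus is at most
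\[
M^2\|[\omega,K^f]\|_{\rm HS}^2=2M^2\|(1-K^f)\omega K^f\|_{\rm HS}^2 .
\]
Because $(1-K^f)\e^{f/2}K=0$,
\[
(1-K^f)\omega K^f=(1-K^f)\e^{f/2}\,\big[(1-K)\omega K\big]\,(K\e^fK)^{-1}K\e^{f/2}.
\]
The squared Hilbert--Schmidt norm of $(1-K)\omega K$ is the trace in \eqref{loc}. Integrating the mixed derivative over the unit square gives \eqref{loc}.
\end{proof}

\begin{lemma}\label{lem:sine}
Let $T:=L^2=\Lambda^{1/10}$. If $f$ and $\omega$ are real, uniformly bounded and supported in $I:=[-2T,2T]$, then $Z_{K_t}(f)-Z_S(f)\to0$. Moreover the trace in \eqref{loc} changes by $o(1)$ when $K_t$ is replaced by $S$.
\end{lemma}

\begin{proof}
For $x,y\in I$, write $t+x=-\lambda^{2n}$ and $t+y=-\mu^{2n}$. Inserting the leading terms of \eqref{sp} in \eqref{CD} gives
\[
K_t(x,y)=\frac1{2\pi n(\lambda\mu)^{n-\frac12}}\Big[\frac{\sin(\vartheta(\lambda)-\vartheta(\mu))}{\lambda-\mu}+\frac{\sin(\vartheta(\lambda)+\vartheta(\mu))}{\lambda+\mu}\Big]+O(\Lambda^{-2n}).
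\]
The error is uniform up to the diagonal. Indeed, the error in $(x-y)K_t$ vanishes for $x=y$, and its $x$-derivative is $O(\Lambda^{-2n})$ by \eqref{sp} with $a$ replaced by $a+1$. Now
\[
\vartheta(\lambda)-\vartheta(\mu)=(y-x)\big(\Lambda+O(T\Lambda^{1-2n})\big),\qquad2n(\lambda\mu)^{n-\frac12}(\lambda-\mu)=(y-x)\big(1+O(T\Lambda^{-2n})\big).
\]
So $\Delta:=K_t-S=O(\Lambda^{-9/10})$ uniformly on $I^2$.

Work on $L^2(I)$, and put $a:=\e^f-1$ and $K^s:=S+s\Delta$ for $s\in[0,1]$. Then $0\le K^s\le1$, so $(1+aK^s)^{-1}$ is uniformly bounded. It differs from $1$ by an operator of Hilbert--Schmidt norm $O(\|K^s\|_{\rm HS})=O((T\Lambda)^{1/2})$. Hence
\[
Z_{K_t}(f)-Z_S(f)=\int_0^1\tr\big((1+aK^s)^{-1}a\Delta\big)\d s=O\big(T\Lambda^{-9/10}(1+(T\Lambda)^{1/2})\big)=O(\Lambda^{-1/4}).
\]
The same bounds apply to $\tr(\omega^2K)$ and $\tr(\omega K\omega K)$.
\end{proof}

With $\gamma_E$ Euler's constant, define
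\[
\kappa(r):=\int_0^\infty\min(k,1)\frac{1-\cos rk}{k^2}\,\d k,\qquad\Xi(b):=2\log|G(1+\i b)|-(1+\gamma_E)b^2 .
\]
The function $\kappa$ is continuous, $\kappa(0)=0$, and $\kappa(r)=\log|r|+1+\gamma_E+O(1/|r|)$ at infinity.

\begin{proposition}\label{prop:sine}
Let $\beta$ be a finite real measure. Let $f_\Lambda$ be real and compactly supported, with $\d f_\Lambda=2\pi\beta_\Lambda$. Assume that the total variations $\|\beta_\Lambda\|$ are bounded and that $\sup_x|\beta_\Lambda-\beta|([x,x+1/\Lambda])\to0$. Then
\[
\cE(f_\Lambda):=Z_S(f_\Lambda)-\frac\Lambda\pi\int f_\Lambda+\iint\kappa\big(2\Lambda(x-y)\big)\d\beta_\Lambda(x)\d\beta_\Lambda(y)\longrightarrow\sum_x\Xi(\beta_x).
\]
\end{proposition}

\begin{proof}
Let $x_j$ be the atoms of $\beta$, and $\beta_j$ their masses. Dilate the line by $\Lambda$, so that $S$ has bandwidth $1$ and the atoms sit at $\Lambda x_j$. Call the dilated function $f$. Since $\beta_\Lambda$ has total mass zero, the double integral equals $-\frac1{4\pi^2}\int_0^\infty\min(k,2)|\hat f(k)|^2\d k$.

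Fix an even probability density $\varphi\in C_c^\infty$, and put $\varphi_\epsilon:=\epsilon^{-1}\varphi(\cdot/\epsilon)$ and $f_\epsilon:=f*\varphi_\epsilon$. We have $\|f-f_\epsilon\|_1\le C\epsilon\|\beta_\Lambda\|$, $|\hat f(k)|\le2\pi\|\beta_\Lambda\|/|k|$, and $|1-\hat\varphi(\epsilon k)^2|\le C\min(1,\epsilon^2k^2)$. Together with \eqref{lip}, these bounds give
\begin{equation}\label{smooth}
|\cE(f)-\cE(f_\epsilon)|\le C\epsilon\|\beta_\Lambda\|,
\end{equation}
where $C$ depends only on an upper bound for $\|\beta_\Lambda\|$. By (K3), with $B:=\e^{-\i\tilde f_\epsilon}$,
\begin{equation}\label{BO}
\e^{\cE(f_\epsilon)}=\det\big(1-H[B']H[B']^*\big)\exp\|H[f_\epsilon']\|_{\rm HS}^2 .
\end{equation}
Note that $\|H[p]\|_{\rm HS}\le\|p\|_2$ for every $p$.

Fix $\epsilon$, put $p:=2\pi\varphi_\epsilon$, and let $\Lambda\to\infty$. After the atoms of $\beta$ are removed from the dilated measure, the total variation of what is left on unit intervals tends to $0$ uniformly. The convolution of this remainder with $p$ is thus bounded in $L^1$ and tends to $0$ in $L^\infty$. Hence, in $L^2$,
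\[
f_\epsilon'=\sum_j\beta_j\,p(\cdot-\Lambda x_j)+o(1),\qquad\tilde f_\epsilon'=\sum_j\beta_j\,\tilde p(\cdot-\Lambda x_j)+o(1).
\]
In particular $\tilde f_\epsilon'(\Lambda x_j+\cdot)\to\beta_j\tilde p$ in $L^2_{\rm loc}$, so $B(\Lambda x_j+\xi)/B(\Lambda x_j)\to\exp(-\i\beta_j\int_0^\xi\tilde p)$. Since $|B|=1$ and $\sum|\beta_j|<\infty$, dominated convergence gives, in $L^2$,
\[
B'=\sum_jB(\Lambda x_j)\,p_{\beta_j}(\cdot-\Lambda x_j)+o(1),\qquad p_b(\xi):=-\i b\,\tilde p(\xi)\exp\Big(-\i b\int_0^\xi\tilde p\Big).
\]
Let $M_j$ be multiplication by $\e^{-\i\Lambda x_jk}$. Then $H[B']=\sum_jH_j+o(1)$ in Hilbert--Schmidt norm, where $H_j$ is a unimodular multiple of $M_jH[p_{\beta_j}]M_j$, and $\|H_j\|_{\rm HS}\le C|\beta_j|$. For $i\ne j$, the operators $M_iM_j^*$ tend weakly to $0$. Approximating the fixed operators $H[p_b]$ by operators of finite rank, we see that $H_iH_j^*$ and $H_i^*H_j$ tend to $0$ in trace norm. So for a finite sum, $1-(\sum H_j)(\sum H_j)^*=\prod(1-H_jH_j^*)+o(1)$ in trace norm, and the tail of the sum is uniformly small. The operator $H[f'_\epsilon]$ splits in the same way. From \eqref{BO} we conclude that
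\begin{equation}\label{prod}
\e^{\cE(f_\epsilon)}\to\prod_jg_\epsilon(\beta_j),\qquad g_\epsilon(b):=\det\big(1-H[p_b]H[p_b]^*\big)\exp\big(b^2\|H[p]\|_{\rm HS}^2\big).
\end{equation}

To identify $g_\epsilon$, apply \eqref{prod} to $2\pi b(1-x)\mathbf 1_{[0,1]}$ and to its mirror image. Each has a single jump, and $\cE$ is invariant under reflection. So $g_\epsilon(b)=g_\epsilon(-b)\ge0$. Next apply \eqref{prod} to $2\pi b\mathbf 1_{[0,1]}$ with $b\le0$, for which (K2) says that $\cE\to2\Xi(b)$. With \eqref{smooth}, this gives $|\log g_\epsilon(b)-\Xi(b)|\le C\epsilon|b|$ for bounded $b$ of either sign. Summing over $j$ and using \eqref{smooth} once more, we find $\limsup|\cE(f_\Lambda)-\sum_j\Xi(\beta_j)|\le C\epsilon$. Finally let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{Fminus}]
Put $b:=\beta(\R)\le0$, $f^\sharp:=\log w^\sharp$ and $f_0:=2\pi b\mathbf 1_{(0,\infty)}$. By \eqref{trunc} and \eqref{lip}, $\log F_n=Z_{K_t}(f^\sharp)+o(1)$. Let $\chi$ be $1$ on $(-\infty,T]$, linear on $[T,2T]$, and $0$ beyond $2T$. Apply \eqref{loc} with
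\[
f=f_0\chi,\qquad h_1=f^\sharp-f_0,\qquad h_2=f_0(1-\chi),\qquad\omega(x)=\min\Big(1,\frac{(\log(T/|x|))_+}{\log(T/L)}\Big).
\]
The radial extension of $\omega$ to the half-plane has Dirichlet energy $\pi/\log(T/L)$. Hence
\[
\tr(\omega^2S-\omega S\omega S)\le\frac1{2\pi^2}\iint\frac{(\omega(x)-\omega(y))^2}{(x-y)^2}\,\d x\,\d y\le\frac C{\log(T/L)}\to0 .
\]
Lemmas \ref{lem:loc} and \ref{lem:sine} now give
\[
\log F_n=Z_{K_t}(f_0)+Z_S(f^\sharp\chi)-Z_S(f_0\chi)+o(1).
\]
Let $\upsilon$ be the uniform probability measure on $[T,2T]$. Then $\d(f^\sharp\chi)=2\pi(\beta^\sharp-b\upsilon)$ and $\d(f_0\chi)=2\pi b(\delta_0-\upsilon)$, so Proposition \ref{prop:sine} applies to both functions. In the difference, the terms quadratic in $\upsilon$ cancel. The terms linear in $\upsilon$ are $O(L/T)$, because $\beta^\sharp-b\delta_0$ has mass zero and is supported in $[-L,L]$. Using also \eqref{trunc}, we obtain
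\[
Z_S(f^\sharp\chi)-Z_S(f_0\chi)=-2\Lambda\int x\,\d\beta-\iint\kappa\big(2\Lambda(x-y)\big)\d\beta\,\d\beta+\sum_x\Xi(\beta_x)-\Xi(b)+o(1).
\]
By Taylor's formula on $[-L,L]$ and \eqref{trunc}, $b\,\theta_t(0)-\Lambda\int x\,\d\beta=\int\theta_t\,\d\beta+o(1)$. Adding (K1) therefore gives
\[
\log F_n=2\int\theta_t\,\d\beta+\iint\big[\ell_t(0)+1+\gamma_E-\kappa\big(2\Lambda(x-y)\big)\big]\d\beta\,\d\beta+\sum_x\Xi(\beta_x)+o(1).
\]
The bracket equals $\ell_t(x-y)+\kappa_0(2\Lambda(x-y))$, where $\kappa_0(r):=1+\gamma_E-\kappa(r)+\log\max(|r|,1)$. This function is bounded, equals $1+\gamma_E$ at $0$, and vanishes at infinity. By dominated convergence its contribution tends to $(1+\gamma_E)\sum_x\beta_x^2$. This proves \eqref{Fminus} and completes the proof of Theorem \ref{thm2}.
\end{proof}

\end{document}
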